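\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Finding a weak subset of a random set is easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kjos-Hanssen and Liu proved that a set which is not effectively compressible has an infinite subset computing no bounded enumeration of any co-c.e.\ set of strings that lacks a computable one. Their proof, and the later approach of Monin and Patey, rest on the combinatorics of finite partitions of $\omega$.

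We give a short proof that uses no partitions. It is ordinary Mathias forcing with reservoirs that are Kurtz random for a biased coin. Divergence is forced by intersecting the reservoir with finitely many random sets.

The argument applies to every Kurtz random set and preserves the bound of the enumeration. For a 1-random set, it shows that a generic subset already has the required property.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the information in a set of natural numbers is to ask what the set computes. One may then ask how much of this information survives in an infinite subset. For a Martin-L\"of random (or 1-random) set, something always survives, since none of its infinite subsets is computable. In 2006 Kjos-Hanssen asked whether the randomness itself can always be lost: does every 1-random set have an infinite subset that computes no 1-random set?

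He found a 1-random set with such a subset \cite{KH09}, and then showed that every 2-random set has one \cite{KH11}. In the course of separating $\mathsf{RT}^2_2$ from $\mathsf{WWKL}_0$ in reverse mathematics, Liu \cite{Liu} showed that an arbitrary set or its complement has such a subset. Kjos-Hanssen and Liu \cite{KL} answered the question by adapting Liu's forcing. A condition in their proof carries a $\Pi^0_1$ class of $k$-partitions of $\omega$ and a stem for each part, and the key step crosses many such classes along a dispersed family of sets. Monin and Patey \cite{MP} later developed a theory of $\Pi^0_2$ partition regular classes, and from it a notion of partition genericity. They showed that every Kurtz random set is partition generic, and that every partition generic set has an infinite subset computing no set of positive effective Hausdorff dimension. The passage to Kurtz randomness is thus due to them. Their method also covers co-hyperimmune sets and recovers the subset or co-subset result, which we do not attempt.

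In this paper we prove the theorem of Kjos-Hanssen and Liu using measure in place of partitions. To make a computation diverge, we must rule out each of its finitely many possible outputs. Unless we can diagonalize, there is an input at which each output is ruled out by a class of reservoirs of positive measure. We pick a random member of each class and intersect the current reservoir with all of them. By Fubini's theorem the result is again random, for a coin of smaller bias, so the construction can continue.

Some ingredients are familiar. The plan of either diagonalizing or forcing divergence is the usual one for Mathias forcing \cite{DJ,Liu}. The search in Claim \ref{search} is a relative of the classical majority vote arguments, such as the proof that the PA degrees have measure zero \cite{JS}. Lemma \ref{thin} follows the pattern of one direction of van Lambalgen's theorem (see \cite{DH}). Reservoirs that are large in the sense of asymptotic density were used by Harrison-Trainor, Liu and Lutz \cite{HLL}, whose proofs apply the subset or co-subset theorems.

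We now give the definitions and state the results. Let $K$ denote prefix-free Kolmogorov complexity with respect to a fixed universal machine.

\begin{definition}[\cite{KL}]
A set $A$ is \emph{effectively compressible} if some computable function $f$ satisfies $K(A\uhr f(n))\le f(n)-n$ for all $n$.
\end{definition}

\begin{definition}[\cite{Beigel,KL}]
Let $j,l\in\omega$ and $S\subseteq j^{<\omega}$. An \emph{$l$-enumeration} of $S$ is a function $g$ assigning to each $n$ a set $g(n)\subseteq j^n$ with $|g(n)|\le l$ and $g(n)\cap S\neq\emptyset$. A function that is an $l$-enumeration for some $l$ is a \emph{bounded enumeration}.
\end{definition}

In \cite{KL} the finite set $g(n)$ may also contain strings of other lengths. This makes no difference, since they can be discarded.

\begin{theorem}[Kjos-Hanssen and Liu \cite{KL}]\label{KLthm}
Suppose that $A$ is not effectively compressible, and that $S^u\subseteq j^{<\omega}$, $u\in\omega$, are co-c.e.\ sets without computable bounded enumerations. Then some infinite $G\subseteq A$ computes no bounded enumeration of any $S^u$.
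\end{theorem}

A set is \emph{Kurtz random} if it lies in no $\Pi^0_1$ class of Lebesgue measure zero. Every set that is not effectively compressible is Kurtz random (Lemma \ref{compress}), so Theorem \ref{KLthm} follows at once from the next statement, which is the one we prove.

\begin{theorem}\label{main}
Every Kurtz random set $A$ has an infinite subset $G$ with the following property. For all $j,l\in\omega$ and every co-c.e.\ set $S\subseteq j^{<\omega}$, if $S$ has a $G$-computable $l$-enumeration, then $S$ has a computable $l$-enumeration.
\end{theorem}

The applications in \cite{KL} follow as they do there. The \emph{effective Hausdorff dimension} of $Y$ is $\liminf_n K(Y\uhr n)/n$. Its \emph{complex packing dimension} is the supremum of $\inf_{n\in M}K(Y\uhr n)/n$ over infinite computable sets $M$.

\begin{corollary}
Every Kurtz random set, and so every 1-random set, has an infinite subset that computes no set of positive effective Hausdorff dimension or positive complex packing dimension. In particular, this subset computes no 1-random set.
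\end{corollary}

\begin{proof}
For an infinite computable set $M$ and positive integers $m,c$, consider the co-c.e.\ set
\[
S_{M,m,c}=\{\rho\in 2^{<\omega} : |\rho|\notin M \text{ or } K(\rho)\ge |\rho|/m-c\}.
\]
It has no computable bounded enumeration $g$, because the strings in $g(n)$ would have complexity at most $2\log n+O(1)$, which is too small for large $n\in M$. If $Y$ has positive dimension in either sense, then $n\mapsto\{Y\uhr n\}$ is a $1$-enumeration of some $S_{M,m,c}$. So the set $G$ of Theorem \ref{main} does not compute $Y$.
\end{proof}

Section \ref{conditions} describes the forcing conditions. Section \ref{frame} reduces Theorem \ref{main} to a single density statement, Lemma \ref{dense}, which is proved in Section \ref{proof}.

\subsection{Notation}
We identify a finite or infinite binary sequence with the set of positions where it equals $1$. Thus $\subseteq$, $\cap$ and $-$ refer to sets, while $\preceq$ and $\prec$ refer to initial segments. Outputs of a Turing functional $\Psi$ are read as canonical indices of finite sets of strings. A computation $\Psi^\tau(n)$ with a finite oracle $\tau$ may query only positions below $|\tau|$.

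The letters $p,q$ denote rationals in $(0,1)$. We write $\mu_p$ for the measure on $2^\omega$ under which each number belongs to the set independently with probability $p$. A $\Pi^0_1$ class is the intersection of a computable decreasing sequence of clopen classes, whose $\mu_p$-measures are computable rationals. Hence, for rational $\varepsilon$,
\begin{equation}\label{usc}
\text{the statement $\mu_p(\cP)<\varepsilon$ is $\Sigma^0_1$, uniformly in the $\Pi^0_1$ class $\cP$.}
\end{equation}
The same holds uniformly relative to an oracle.

\section{Forcing conditions}\label{conditions}

\begin{definition}
A set is \emph{$p$-Kurtz random} if it lies in no $\mu_p$-null $\Pi^0_1$ class.
\end{definition}

Kurtz randomness is the case $p=1/2$. A $p$-Kurtz random set is infinite, since $\{E\}$ is a $\mu_p$-null $\Pi^0_1$ class for each finite set $E$. The first lemma is standard (compare \cite{DGR}).

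\begin{lemma}\label{compress}
If $A$ is not Kurtz random, then $A$ is effectively compressible.
\end{lemma}

\begin{proof}
Let $A$ be a path through a computable binary tree $T$ whose class of paths is null. Given $n$, we can compute a level $h(n)$ at which $T$ has at most $2^{h(n)-2n}$ nodes. Describe $A\uhr h(n)$ by $0^n1$ followed by exactly $h(n)-2n$ bits giving its position among these nodes. The descriptions are prefix-free, so there is a constant $c\in\omega$ with $K(A\uhr h(n))\le h(n)-n+c$ for all $n$. Take $f(n)=h(n+c)$.
\end{proof}

The second lemma lets us shrink a reservoir.

\begin{lemma}[Thinning]\label{thin}
If $X$ is $p$-Kurtz random, then $X\cap R$ is $pq$-Kurtz random for $\mu_q$-almost every $R$.
\end{lemma}

\begin{proof}
There are countably many $\mu_{pq}$-null $\Pi^0_1$ classes. So it suffices to fix one of them, $\cN$, put
\[
\cN_Z=\{R : Z\cap R\in\cN\},
\]
and show that $\mu_q(\cN_X)=0$. If $Z$ and $R$ are drawn independently from $\mu_p$ and $\mu_q$, then $Z\cap R$ has distribution $\mu_{pq}$. By Fubini's theorem, $\mu_q(\cN_Z)=0$ for $\mu_p$-almost every $Z$. Thus for each rational $\varepsilon>0$ the class
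\[
\{Z : \mu_q(\cN_Z)\ge\varepsilon\}
\]
is $\mu_p$-null. It is a $\Pi^0_1$ class by \eqref{usc}, because $\cN_Z$ is $\Pi^0_1$ uniformly in $Z$. Hence it does not contain $X$. As $\varepsilon$ was arbitrary, $\mu_q(\cN_X)=0$.
\end{proof}

From now on, fix a Kurtz random set $A$.

\begin{definition}
A \emph{condition} is a pair $(\sigma,X)$, where the \emph{stem} $\sigma\subseteq A$ is a finite binary string and the \emph{reservoir} $X\subseteq A$ is $p$-Kurtz random for some $p$.

A condition $(\tau,Y)$ \emph{extends} $(\sigma,X)$ if $\sigma\preceq\tau$, $\tau-\sigma\subseteq X$ and $Y\subseteq X$. A set $G$ \emph{satisfies} $(\sigma,X)$ if $\sigma\prec G$ and $G-\sigma\subseteq X$.
\end{definition}

We impose no effectiveness on reservoirs, and we allow them to contain numbers below $|\sigma|$.

\section{Frame of the proof}\label{frame}

For each Turing functional $\Psi$, each $l$, and each co-c.e.\ set $S\subseteq j^{<\omega}$ (for any $j$) that has no computable $l$-enumeration, we have the requirement
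\[
\cR_\Psi^{S,l}:\qquad \Psi^G\text{ is not an $l$-enumeration of }S.
\]
There are countably many requirements. A condition \emph{forces} a requirement if every $G$ satisfying the condition meets the requirement.

\begin{lemma}\label{dense}
For each requirement, every condition has an extension that forces it.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} from Lemma \ref{dense}]
Let $\sigma_0$ be the empty string and $X_0=A$. Given $(\sigma_s,X_s)$, extend it to force the $s$th requirement. Then lengthen the stem to include one more element of the reservoir, which is possible because the reservoir is infinite. Call the result $(\sigma_{s+1},X_{s+1})$.

The set $G=\bigcup_s\sigma_s$ is an infinite subset of $A$. Since $\sigma_t-\sigma_s\subseteq X_s$ for all $t\ge s$, it satisfies every $(\sigma_s,X_s)$, and so it meets every requirement.
\end{proof}

\section{Proof of Lemma \ref{dense}}\label{proof}

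Fix a requirement $\cR_\Psi^{S,l}$ with $S\subseteq j^{<\omega}$, and a condition $(\sigma,X)$ with $X$ $p$-Kurtz random. Let $\cF_n$ be the finite collection of all $F\subseteq j^n$ with $|F|\le l$. For $F\in\cF_n$, consider the class of sets that rule out the output $F$ on input $n$:
\[
\cP_{n,F}=\{Z : \text{there is no $\tau\succeq\sigma$ with $\tau-\sigma\subseteq Z$ and $\Psi^\tau(n){\downarrow}=F$}\}.
\]
These classes are uniformly $\Pi^0_1$ and closed under taking subsets. Let
\[
\cP=\bigcap\{\cP_{n,F} : n\in\omega,\ F\in\cF_n,\ F\cap S=\emptyset\}.
\]
As $S$ is co-c.e., the intersection is taken over a c.e.\ set of pairs $(n,F)$. Therefore $\cP$ is a $\Pi^0_1$ class.

\medskip
\noindent\textbf{Case 1: $X\notin\cP$.} Then there are $n$ and $\tau\succeq\sigma$ such that $\tau-\sigma\subseteq X$ and $\Psi^\tau(n)$ converges to a set disjoint from $S$. The condition $(\tau,X)$ extends $(\sigma,X)$ and forces the requirement.

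\medskip
\noindent\textbf{Case 2: $X\in\cP$.} Since $X$ is $p$-Kurtz random, $\mu_p(\cP)>0$. Fix a rational $\varepsilon$ with $0<\varepsilon<\mu_p(\cP)$.

\begin{claim}\label{search}
There is an $n$ such that $\mu_p(\cP_{n,F})\ge\varepsilon$ for every $F\in\cF_n$.
\end{claim}

\begin{proof}
Suppose not. Then by \eqref{usc} we can compute from each $n$ a set $g(n)\in\cF_n$ with $\mu_p(\cP_{n,g(n)})<\varepsilon$. In particular $\cP\not\subseteq\cP_{n,g(n)}$, so $g(n)\cap S\neq\emptyset$ by the definition of $\cP$. Thus $g$ is a computable $l$-enumeration of $S$, contrary to assumption.
\end{proof}

Fix such an $n$, and list $\cF_n$ as $F_1,\dots,F_k$. Each $\cP_{n,F_i}$ has positive $\mu_p$-measure. So by Lemma \ref{thin} we can successively choose $R_i\in\cP_{n,F_i}$, for $i=1,\dots,k$, such that $X\cap R_1\cap\dots\cap R_i$ is $p^{i+1}$-Kurtz random. Put
\[
Y=X\cap R_1\cap\dots\cap R_k.
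\]
Then $(\sigma,Y)$ is a condition extending $(\sigma,X)$. By closure under subsets, $Y\in\cP_{n,F}$ for every $F\in\cF_n$.

Let $G$ satisfy $(\sigma,Y)$. If $\Psi^G(n){\downarrow}=F\in\cF_n$, then a long enough initial segment $\tau$ of $G$ would witness $Y\notin\cP_{n,F}$. So $\Psi^G(n)$ either diverges or lies outside $\cF_n$, and $\Psi^G$ is not an $l$-enumeration of $S$. Hence $(\sigma,Y)$ forces the requirement. This proves Lemma \ref{dense}, and with it Theorems \ref{main} and \ref{KLthm}. \qed

\medskip
We close with an observation that is not needed above. For 1-random $A$, the setting of the original question, the reservoir never has to be thinned. This follows from the effective Kolmogorov zero--one law of Bienvenu, Day, Hoyrup, Mezhirov and Shen \cite{BDHMS}: if $A$ is 1-random and $\cC$ is a $\Pi^0_1$ class of positive Lebesgue measure, then some member of $\cC$ differs from $A$ in only finitely many places.

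\begin{proposition}
If $A$ is 1-random, then the sets $G$ satisfying the conclusion of Theorem \ref{main} are comeager in the space of subsets of $A$.
\end{proposition}

\begin{proof}
The finite subsets of $A$ form a meager class. So it suffices to show that, for each requirement, every string $\sigma\subseteq A$ has an extension $\tau\subseteq A$ such that $(\tau,A)$ forces the requirement. Follow the proof above with $X=A$ and $p=1/2$. Case 1 gives such a $\tau$ directly.

In Case 2, take $n$ as in Claim \ref{search}. By the zero--one law and closure under subsets, each $\cP_{n,F}$ with $F\in\cF_n$ contains $A-[0,t)$ for all large $t$. Choose one $t$ that works for all these $F$, and let $\tau=\sigma0^t$. Any $G$ satisfying $(\tau,A)$ has $G-\sigma\subseteq A-[0,t)$. As before, $\Psi^G(n)$ then diverges or lies outside $\cF_n$.
\end{proof}

\end{document}
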